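# The third homology of SL₂ of a global field, and a question of Suslin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchinson and Tao determined the cokernel of the map $H_3(SL_2F,\mathbb Z)_{F^\times}\to H_3(SL_3F,\mathbb Z)$. We determine its kernel for all global fields and all non-archimedean local fields. As a consequence, Suslin's question whether $H_3(SL_2F,\mathbb Z)_{F^\times}\cong K_3^{\rm ind}(F)$ has a negative answer, already for $F=\mathbb Q$. Among infinite finitely generated fields, the answer is positive exactly for the global fields of characteristic 2. We also prove that $H_3(GL_2F,\mathbb Z)\to H_3(GL_3F,\mathbb Z)$ is injective for local and global fields.

## 1. Introduction

Throughout, $F$ is an infinite field. Homology has integer coefficients unless others are shown, and "local field" means non-archimedean local field. Put
$$\mathcal H(F)=H_3(SL_2F)_{F^\times}.$$

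### Previous results

Hutchinson and Tao [HT] proved that $H_3(SL_nF)$ is stable for $n\ge3$ and that
$$\mathcal H(F)\longrightarrow H_3(SL_3F)\longrightarrow 2K_3^M(F)\longrightarrow0$$
is exact. They deduced that the natural map $\alpha:\mathcal H(F)\to K_3^{\rm ind}(F)$ is onto. The stability and cokernel statements were extended to all degrees in [HT2] and [Sch]. These results leave open the kernel
$$N(F)=\ker\big(\mathcal H(F)\to H_3(SL_3F)\big).$$

Suslin asked whether $\alpha$ is always an isomorphism [Sah, Question 4.4]. To my knowledge, the best previous results are the following.

* The answer is yes for $F=\mathbb R$ [Sah]. Mirzaii [M1], improving on [Sah] and [EV], proved that it is yes when $F^\times=F^{\times2}$, and that it is always yes after inverting 2.
* The answer is yes if and only if both $\mathcal H(F)\to H_3(GL_2F)$ and $H_3(GL_2F)\to H_3(GL_3F)$ are injective [M3].
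* The kernel of the second map is killed by 2. It vanishes if $F=\mathbb R$ or $F^\times=F^{\times2}$ [M2].
* Hutchinson computed $H_3(SL_2F,\mathbb Z[\frac12])$ for local fields and for $\mathbb Q$; see [H1], [H2].

### New results

Let $F$ be a global field of characteristic $\ne2$. Call a place *odd* if it is finite and has odd residue characteristic. Write the quadratic Hilbert symbol additively, $(a,b)_v\in\mathbb F_2$. Let
$$\Delta=\{u\in F^\times:\{u,-1\}=0\text{ in }K_2(F)\}$$
be the Tate kernel. The group $\Delta/F^{\times2}$ has order $2^{r_2+1}$, where $r_2$ is the number of complex places [T, Theorem 6.3]. Define
$$C(F)=\operatorname{coker}\Big(F^\times\otimes\Delta\to\bigoplus_{v\text{ odd}}\mathbb F_2\Big),\qquad a\otimes u\mapsto\big((a,u)_v\big)_v .$$
This group is infinite, because infinitely many places split completely in $F(\sqrt\Delta)$.

**Theorem A.**

1. *Let $F$ be a global field of characteristic $\ne2$. Then $N(F)\cong C(F)$, and there is an isomorphism*
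$$(\alpha,\lambda):\ H_3(SL_2F,\mathbb Z)_{F^\times}\xrightarrow{\ \sim\ }K_3^{\rm ind}(F)\oplus C(F).$$
*In particular,*
$$H_3(SL_2\mathbb Q,\mathbb Z)_{\mathbb Q^\times}\cong\mathbb Z/24\ \oplus\bigoplus_{p\equiv\pm1\ (8)}\mathbb Z/2 .$$
2. *If $F$ is a local field, or a global field of characteristic 2, then $N(F)=0$ and $\alpha$ is an isomorphism.*

**Theorem B.** *For every local or global field $F$, the map $H_3(GL_2F,\mathbb Z)\to H_3(GL_3F,\mathbb Z)$ is injective.*

**Theorem C.** *Let $F$ be an infinite finitely generated field. Then $\alpha$ is an isomorphism if and only if $F$ is a global field of characteristic 2. In every other case $N(F)$, and hence $\ker\alpha$, is infinite.*

We do not settle whether Theorem B holds for arbitrary fields.

Theorem B identifies $N(F)$ with the image of a Hochschild–Serre differential. We evaluate this differential on explicit classes (§5), detect the values by local invariants (§6), and obtain a matching upper bound from class field theory (§7).

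## 2. Notation and quoted results

Write $V=F^\times$, $\bar V=V/V^2$, $K_2=K_2(F)$ and $k_2=K_2/2$. Let $G=GL_2F$ and $S=SL_2F$, with diagonal subgroups $T$ and $T_0$. For $a\in V$ put
$$a_1=\mathrm{diag}(a,1),\quad a_2=\mathrm{diag}(1,a),\quad h_a=a_1a_2^{-1},\quad z_a=a_1a_2,$$
$$w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Pi_a=a_1w .$$
Thus $\Pi_a^2=z_a$ and $\det\Pi_a=-a$. For commuting elements, $g_1\wedge\dots\wedge g_n$ denotes their Pontryagin product in $H_n$.

### 2.1. The second homology

The universal central extension $\tilde S$ of $S$ is the Steinberg group, with generators $x_{12}(s),x_{21}(s)$ [St, §§6–7]. It satisfies $H_1\tilde S=H_2\tilde S=0$. Put
$$w_{ij}(a)=x_{ij}(a)x_{ji}(-a^{-1})x_{ij}(a),\quad \tilde h_a=w_{12}(a)w_{12}(-1),\quad\sigma(a,b)=\tilde h_a\tilde h_b\tilde h_{ab}^{-1}.$$
The $\tilde h_a$ generate the preimage $\tilde T_0$ of $T_0$. One has $\sigma(a,1-a)=1$ and $[\tilde h_a,\tilde h_b]=\sigma(a,b)\sigma(b,a)^{-1}$.

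Conjugation by $b_1$ sends $w_{12}(c)$ to $w_{12}(bc)$, and conjugation by $w$ interchanges the indices. Hence
$$b_1\cdot\tilde h_c=\sigma(c,b)^{-1}\tilde h_c,\qquad w\cdot\tilde h_c=w_{12}(1)w_{12}(-c)=\tilde h_c^{-1}.\tag{1}$$

Let $I$ be the fundamental ideal of the Witt ring of symmetric bilinear forms, so that $I^2/I^3=k_2$. By Suslin ([Su1]; see [HT, §2]),
$$H_2(S)\cong K_2\times_{k_2}I^2,\qquad\sigma(a,b)\mapsto(\{a,b\},\langle\!\langle a,b\rangle\!\rangle).\tag{2}$$
Here $a\in V$ acts trivially on $K_2$ and by $\langle a\rangle$ on $I^2$.

### 2.2. Torsion in $K_2$

If $\zeta\in F$ is a root of unity of order $m$, the $m$-torsion of $K_2$ is $\{\zeta,V\}$. In characteristic $p$, the group $K_2$ has no $p$-torsion [Su1].

For a local field, $K_2$ is the sum of $\mu(F)$ and a uniquely divisible group [W, III.6.2.4]. So in odd residue characteristic the tame symbol detects 2-torsion, and $\{u,u\}=\{u,-1\}=0$ for every unit $u$.

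### 2.3. The spectral sequence

Consider $E^2_{p,q}=H_p(V,H_qS)\Rightarrow H_{p+q}(G)$. The row $q=1$ vanishes and the determinant splits. Therefore the kernel of $\mathcal H(F)\to H_3(G)$ is the image of
$$d=d^2_{2,2}:H_2(V,H_2S)\to\mathcal H(F),$$
and $E^\infty_{2,2}=\ker d$. The map $H_3(SL_3F)\to H_3(GL_3F)$ is injective [HT, §§3–4]. Hence
$$\operatorname{im}d\subseteq N(F),\quad\text{with equality if }H_3(GL_2F)\to H_3(GL_3F)\text{ is injective.}\tag{3}$$

The kernel of $\det_*:H_2(G)\to\Lambda^2V$ is $H_2(S)_V=K_2$, with $\{a,b\}$ corresponding to $a_1\wedge h_b$ (see [M2, §2]). Let $\kappa\in H^2(G,K_2)$ be the class that is the identity on this summand and restricts to zero on $GL_1F$. Then
$$\kappa(a_1\wedge b_1)=0,\qquad\kappa(a_1\wedge h_b)=\{a,b\},\qquad\kappa(h_a\wedge h_b)=2\{a,b\}.$$
Define
$$\Phi_n:H_n(G)\to H_{n-2}(V,K_2),\qquad\Phi_n(z)={\det}_*(z\cap\kappa).$$
On Pontryagin products,
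$$\Phi_n(g_1\wedge\dots\wedge g_n)=\sum_{i<j}(-1)^{i+j+1}\Big(\bigwedge_{k\ne i,j}\det g_k\Big)\otimes\kappa(g_i\wedge g_j).\tag{4}$$

The map $\Phi_4$ kills $H_4(GL_1F)$. By compatibility of cap products with the spectral sequence, its restriction to the complementary summand $\ker\det_*$ is, up to sign, the projection onto $E^\infty_{2,2}$ followed by $H_2S\to K_2$. Thus
$$\operatorname{im}\Phi_4=\text{the image of }\ker d\text{ in }H_2(V,K_2).\tag{5}$$

### 2.4. Mirzaii's theorem

By [M2, Theorem 3.1], every element of $\ker(H_3(GL_2F)\to H_3(GL_3F))$ has the form $\sum a_1\wedge b_2\wedge h_c$, where
$$\sum\big(a\otimes\{b,c\}+b\otimes\{a,c\}\big)=0\quad\text{in }V\otimes K_2.$$
By (4), such an element is killed by $\Phi_3$.

### 2.5. Arithmetic

Let $F$ be global of characteristic $\ne2$, and put $\bar V_v=F_v^\times/F_v^{\times2}$. The Hilbert symbols give an injection $(\mathrm{inv}_v):k_2\to\bigoplus_v\mathbb F_2$ with $\sum_v\mathrm{inv}_v=0$ [T]. The signatures identify $I^3$ with $\bigoplus_{v\text{ real}}8\mathbb Z$.

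Let $W\subset\bar V$ be a finite subspace. We use two facts.

* **(G1)** Every linear form on $W$ factors through some $\bar V_v$.
* **(G2)** Let $a_v\in W$ be given for all $v$, with $\sum_v(a_v,b)_v=0$ for all $b\in V$. Then there is a unique $a\in W$ with $a=a_v$ in $\bar V_v$ for all $v$.

Fact (G1) is Chebotarev's theorem for $F(\sqrt W)/F$. In (G2), global duality gives a unique such $a$ in $\bar V$, because $\bar V$ is its own annihilator in the idèles modulo squares [NSW, Ch. VIII]. This $a$ is a square at every place that splits completely in $F(\sqrt W)$, so $a\in W$.

For a local field of characteristic $\neq2$, we have $I^3=0$ and $k_2=\mathbb F_2$, and the Hilbert pairing is nondegenerate. For a local or global field of characteristic 2, we have $[F:F^2]=2$, so $I^2=0$ and $k_2=0$.

## 3. Two lemmas on quadratic maps

Let $W$ be a finite-dimensional $\mathbb F_2$-space with dual $X$. Call a function $W\to\mathbb F_2$ *quadratic* if it is given by an element of $\mathrm{Sym}^2X$. That element is unique. Linear forms are quadratic, since $x=x^2$ as functions. A quadratic function vanishing on a hyperplane $\ker\chi$ is divisible by $\chi$ in $\mathrm{Sym}\,X$. A vector-valued map is quadratic if its coordinates are.

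**Lemma 3.1.** *Let $g:W\to W$ be a map such that $\chi\circ g$ is quadratic on $\ker\chi$ for every $\chi\ne0$. Then $g(c)=g_0(c)+r(c)c$ for some quadratic map $g_0$ and some function $r:W\to\mathbb F_2$.*

*Proof.* Let $q_\chi\in\mathrm{Sym}^2(X/\langle\chi\rangle)$ be the restriction of $\chi g$ to $\ker\chi$. Then
$$q_\chi+q_{\chi'}\equiv q_{\chi+\chi'}\pmod{\chi,\chi'}.\tag{6}$$
Adding a quadratic map to $g$ adds to $(q_\chi)$ an arbitrary linear map $X\to\mathrm{Sym}^2X$. It suffices to make every $q_\chi$ zero in this way, since then $g(c)\in\mathbb F_2c$ for all $c$.

Choose a basis $x_1,\dots,x_n$ of $X$ and arrange that $q_{x_i}=0$. By (6), $q_{x_i+x_j}=x_i\ell_{ij}$ with $\ell_{ij}\in X/\langle x_i+x_j\rangle$, and
$$\ell_{ij}+\ell_{jk}+\ell_{ik}\equiv0\pmod{x_i+x_j,\ x_j+x_k}.\tag{7}$$
Adding the linear map $x_i\mapsto x_i\ell_i$, with $\ell_i\in X$, preserves $q_{x_i}=0$ and adds $\ell_i+\ell_j$ to $\ell_{ij}$. So we may assume that all $\ell_{1j}$ vanish.

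By (7), for $j,k\ge2$ we then have $\ell_{jk}=e_{jk}(x_1+x_j)$, where $e_{jk}\in\mathbb F_2$ and $e_{jk}+e_{kl}+e_{jl}=0$. Write $e_{jk}=e_j+e_k$. The further modification $\ell_1=0$, $\ell_j=e_j(x_1+x_j)$ makes all $\ell_{ij}$ zero.

Now let $\chi$ be a sum of $m\ge3$ basis vectors. By (6) and induction on $m$, each of them divides $q_\chi$. They are distinct nonzero linear forms modulo $\chi$, and $q_\chi$ has degree 2. So $q_\chi=0$. ∎

**Lemma 3.2.** *Let $p:W\to U$ be linear, and let $r:W\to\mathbb F_2$ be such that $c\mapsto r(c)p(c)$ is quadratic. Then $r(c)p(c)=(\ell(c)+e)p(c)$ for some $\ell\in X$ and $e\in\mathbb F_2$.*

*Proof.* Let $x_1,\dots,x_m$ be a basis of $p^*U^*$. The function $rx_i$ is quadratic and vanishes on $\ker x_i$, so it equals $x_i\ell_i$ for some $\ell_i\in X$. Since $x_i\ell_i+x_j\ell_j$ vanishes on $\ker(x_i+x_j)$, we have $\ell_i+\ell_j=e_{ij}(x_i+x_j)$ with $e_{ij}\in\mathbb F_2$. Summing over triples of indices shows that all $e_{ij}$ have a common value $e$. Then $\ell=\ell_i+ex_i$ is independent of $i$, and $rx_i=(\ell+e)x_i$ as functions. ∎

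## 4. Proof of Theorem B

Put $n(a,b,c)=a_1\wedge b_1\wedge h_c\in H_3(G)$. This is trilinear, and alternating in $a,b$. Let $A$ be the subgroup these classes generate. Following [M2], define
$$\Psi:V\otimes K_2\to H_3(G),\qquad c\otimes\{a,b\}\mapsto z_c\wedge a_1\wedge h_b,$$
by multiplying $K_2\subset H_2(G)$ with the centre of $G$. Expanding in $\Lambda^3T$ and conjugating by $w$ gives
$$a_1\wedge b_2\wedge h_c=n(a,c,b)+n(b,c,a),\tag{8}$$
$$\Psi(c\otimes\{a,b\})=n(c,a,b)+n(b,c,a)-n(a,b,c).\tag{9}$$
By (4),
$$\Phi_3n(a,b,c)=a\otimes\{b,c\}-b\otimes\{a,c\}.\tag{10}$$
It follows that $\Phi_3\Psi=2$, and that $\Psi\Phi_3=2$ on $A$. By §2.4 and (8), it suffices to prove that $\Phi_3$ is injective on $A$.

**Step 1: $\Phi_3$ is injective on $\operatorname{im}\Psi$.**

Since $\Phi_3\Psi=2$, we must show that $\Psi$ kills the 2-torsion of $V\otimes K_2$. The group $V$ is a filtered union of groups $\mu_m\times\mathbb Z^r$ containing $-1$. In characteristic 2, §2.2 shows that there is no 2-torsion.

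Otherwise $m$ is even, and an equation $2\xi=m\eta$ in $K_2$ gives $\xi-\frac m2\eta\in\{V,-1\}$. So the 2-torsion of $V\otimes K_2$ is generated by the elements $a\otimes\{b,-1\}$ and $(-1)\otimes\{a,b\}$. By (9),
$$\Psi(a\otimes\{b,-1\})=\Psi(a\otimes\{b,b\})=n(a,b,b)+n(b,a,b)=0 .$$
Also $\Psi((-1)\otimes\{a,b\})=\Psi(a\otimes\{b,-1\})$, because every term of (9) with an entry $-1$ is killed by 2.

**Step 2: a relation from non-split tori.**

The group $\bar A=A/\operatorname{im}\Psi$ is killed by 2, so it is a quotient of $\Lambda^2\bar V\otimes\bar V$. By (9), the cyclic sum of $n(a,b,c)$ vanishes in $\bar A$. We claim that
$$n(-c,b,c)=0\text{ in }\bar A\qquad\text{if }b=r^2-cs^2\text{ with }r,s\in F.\tag{11}$$

The matrix $g=r+s\Pi_c$ commutes with $\Pi_c$ and has determinant $b$. So the classes $\Pi_c\wedge g$ and $(-c)_1\wedge b_1$ in $H_2(G)$ differ by an element of $K_2$. Multiply both by $z_c$. The first product vanishes, since $z_c=\Pi_c^2$. The second is $-n(-c,b,c)$, since $z_c=c_1^2h_c^{-1}$ and $c^2\wedge(-c)=0$. This proves (11).

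**Step 3: the map $\bar A\to\bar V\otimes k_2$ induced by $\Phi_3$ is injective.**

Let $f$ be a linear form on $\bar A$. Write $f(a,b,c)=f(n(a,b,c))$ and $P(c,b)=f(-c,b,c)$. Then $P$ is linear in $b$ and quadratic in $c$. By the cyclic relation, in additive notation,
$$P(c+c',b)+P(c,b)+P(c',b)=f(c,c',b).\tag{12}$$
By (11), $P(c,b)=0$ whenever $b$ has the form $r^2-cs^2$. It also vanishes if $c$ is a square.

In characteristic 2, we have $F=F^2+cF^2$ for every nonsquare $c$. So $P=0$ and $f=0$, and hence $\bar A=0$.

Let $F$ be global of characteristic $\neq 2$, and fix a finite subspace $W\subset\bar V$. By the Hasse norm theorem, $P(c,\cdot)$ vanishes on the kernel of $b\mapsto((c,b)_v)_v$. So there are functions $r_v:W\to\mathbb F_2$ with
$$P(c,b)=\sum_vr_v(c)\,(c,b)_v\qquad(c\in W,\ b\in\bar V).\tag{13}$$

Put $R_v(c)=r_v(c)c$. On the space of functions $W\to\mathbb F_2$ vanishing at $0$, choose a linear projection $\mathrm{pr}$ whose kernel consists of the quadratic functions. Extend it coordinatewise to vector-valued maps. Applying it to (13) gives
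$$\sum_v\big((\mathrm{pr}R_v)(c),b\big)_v=0.$$
By (G2), there is a map $g:W\to W$ with $g(c)=(\mathrm{pr}R_v)(c)$ in $\bar V_v$ for all $v$.

Given $\chi\in W^*$, choose $v$ as in (G1). Then $\chi g=\chi\,\mathrm{pr}R_v$ differs from $\chi R_v$ by a quadratic function, and $\chi R_v$ vanishes on $\ker\chi$. So Lemma 3.1 applies and gives $g(c)=g_0(c)+r(c)c$.

Replace every $r_v$ by $r_v+r$. Reciprocity preserves (13). The new map $c\mapsto r_v(c)c\in\bar V_v$ is the image of $R_v+\mathrm{pr}R_v+g_0$, so it is quadratic. Lemma 3.2 and (12) now give linear forms $\ell_v$ on $W$ with
$$f(c,c',b)=\sum_v\big(\ell_v(c)(c',b)_v+\ell_v(c')(c,b)_v\big).$$
By (10), this says that $f=(\sum_v\ell_v\otimes\mathrm{inv}_v)\circ\Phi_3$ on the image of $\Lambda^2W\otimes\bar V$. Since $f$ and $W$ were arbitrary, the map is injective.

For a local field of characteristic $\neq2$, take $W=\bar V$. Then $P(c,b)=r(c)(c,b)$ for some function $r$, and $c\mapsto r(c)c$ is quadratic because the Hilbert pairing is nondegenerate. Conclude by Lemma 3.2 as before.

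Finally, an element of $A\cap\ker\Phi_3$ lies in $\operatorname{im}\Psi$ by Step 3, and so vanishes by Step 1. ∎

## 5. A formula for the differential

Put $M_n=H_n(S,T_0)$. Monomial matrices act on $M_n$ by conjugation. Since $a_1$ centralizes $T_0$, the map $C\mapsto a_1\cdot C-C$ is a chain map from the relative bar complex to the absolute one. It induces
$$\Theta_a:M_n\to H_n(S).$$
On classes coming from $H_n(S)$, this is the operator $a-1$. It commutes with diagonal matrices. Since $a_1wa_1=z_aw$,
$$\Pi_a\Theta_a=-\Theta_aw.\tag{14}$$
The standard prism homotopy between an inner automorphism and the identity gives
$$\Theta_aC=\pm a_1\wedge\partial C\ \text{ in }H_n(G),\qquad\Theta_{s^2}C=\pm h_s\wedge\partial C\ \text{ in }H_n(S).\tag{15}$$

Since $M_0=M_1=0$, the relative spectral sequence of the central extension $\tilde S\to S$ gives
$$M_2\cong H_2(\tilde S,\tilde T_0)\cong\tilde T_0^{\rm ab}.$$
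Let $D_c\in M_2$ be the class of $\tilde h_c$. By (1), $w$ acts on $M_2$ as $-1$. By (15), $\Theta_aD_c$ maps to $\pm\{a,c\}$ in $K_2$.

Suppose that $\operatorname{char}F\ne2$ and $\{b,c\}=0$ in $k_2$. Then $\langle\!\langle b,c\rangle\!\rangle=0$. By (2), $\sigma(b,c)$ and $\sigma(c,b)$ are then products of commutators in $\tilde T_0$, since $[\tilde h_s,\tilde h_t]$ corresponds to $(2\{s,t\},0)$. So in this case
$$D_{bc}=D_b+D_c,\qquad b_1D_c=D_c.\tag{16}$$

For $b\in V$ let
$$G_b=\{(g,n)\in G\times\mathbb Z:\det g=b^n\}=S\rtimes\mathbb Z,$$
and let $T_b=T_0\times\mathbb Z$ be the subgroup where $g$ is diagonal. The Wang sequence
$$0\to M_3/(b_1-1)M_3\to H_3(G_b,T_b)\xrightarrow{\ \omega\ }M_2^{b_1}\to0$$
is $w$-equivariant. Given $D\in M_2^{b_1}$, choose $C$ with $\omega C=D$. Since $wD=-D$, the class $(1+w)C$ is the image of some $C_0\in M_3$. The rule $D\mapsto C_0$ defines a homomorphism
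$$\gamma_b:M_2^{b_1}\to M_3/\big((b_1-1)M_3+(1+w)M_3\big),$$
natural in $F$.

If $b$ is a square, then $\gamma_b=0$. Indeed, $(G_b,T_b)=(S,T_0)\times\mathbb Z$ with a scalar generator of $\mathbb Z$, and we may take $C$ to be the product of $D$ with that generator.

By (14), $\Theta_a\gamma_b(D)$ is well defined in $\mathcal H(F)$. If $\xi\in H_2S$ is fixed by $a',b\in V$, write $(a'\wedge b)\otimes\xi\in H_2(V,H_2S)$ for the image of $\xi\in(H_2S)^{\mathbb Z^2}=H_2(\mathbb Z^2,H_2S)$.

**Proposition 5.1.** *Let $a,b\in V$ and $D\in M_2^{b_1}$. Then $\Theta_aD$ is fixed by $-a$ and by $b$, and*
$$d\big(((-a)\wedge b)\otimes\Theta_aD\big)=\pm\,\Theta_a\gamma_b(D).$$

*Proof.* The class $\Theta_aD$ is fixed by $b_1$. It is fixed by $\Pi_a$ by (14), and $\det\Pi_a=-a$.

We use the following description of $d$. Let $\xi$ be fixed by $a'$ and $b$, and let $\eta\in H_3(G_b)$ have Wang boundary $\xi$. Then $(a'-1)\eta$ lies in $H_3(S)/(b-1)$, and it represents $\pm d((a'\wedge b)\otimes\xi)$.

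To see this, pull the extension back to $\mathbb Z^2$. Its spectral sequence is that of the Koszul double complex of the commuting operators $a'_1-1$ and $b_1-1$ on the bar complex of $S$. Represent $\xi$ by a cycle, and $\eta$ by a pair $(\xi,E)$ with $\partial E=(b_1-1)\xi$. Choose $E'$ with $\partial E'=(a'_1-1)\xi$. Both classes are then represented by $\pm\big((a'_1-1)E-(b_1-1)E'\big)$.

The operator $\Theta_a$ is also defined for the pair $(G_b,T_b)$. It satisfies (14) and commutes with the Wang sequences. So we may take $\eta=\Theta_aC$, where $\omega C=D$. The element $-a$ acts on $H_3(G_b)$ as $\Pi_a$ does, and
$$(1-\Pi_a)\eta=\Theta_a(1+w)C$$
is the image of $\Theta_aC_0$. ∎

## 6. Local invariants

In this section $\operatorname{char}F\ne2$.

### 6.1. The étale Chern class

Let $R$ be a local ring containing $\frac12$. The mod 2 étale Chern class $c_2$ of the standard representation has a Künneth component
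$$\tau\in H^3(GL_2R,\ R^\times/R^{\times2}),$$
natural in $R$ (see [So], [W, V.11]). For a field, the Whitney formula gives
$$\tau|_T=\mathsf x_1\mathsf y_2+\mathsf x_2\mathsf y_1.\tag{17}$$
Here the subscripts denote pullback along the two diagonal entries. The class $\mathsf x\in H^1(V,\bar V)$ is tautological, and $\mathsf y\in H^2(V,\mathbb F_2)$ is the class of the abelian extension $1\to\{\pm1\}\to\sqrt V\to V\to1$.

It follows that $\tau|_{T_0}=0$. Also $\tau$ kills $\Lambda^3T\subset H_3(T)$, because $\mathsf y$ pulls back to zero on free abelian groups.

Let $z\in H_3(G)$ be an integral class. The Chern classes modulo $2^n$ lift $\tau(z)$ to $H^1(F,\mathbb Z_2(2))$. For a global field, Tate proved that the image of this group in $\bar V$ is $\Delta/F^{\times2}$ [T, §§5–6]. Hence
$$\tau(H_3(G))\subseteq\Delta/F^{\times2}\qquad(F\text{ global}).\tag{18}$$

**Lemma 6.1.** *If $\{u,u\}=0$ in $K_2$, then $\gamma_u(D_u)$ is represented by the image of a class $z\in H_3(S)$ with $\tau(z)=u$.*

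*Proof.* By (2), $\sigma(u,u)=1$. So by (1), the generator $(u_1,1)$ of $\mathbb Z$ commutes with $\tilde h_u$ in $\tilde S\rtimes\mathbb Z$.

Let $L=\mathbb Z^2\to T_u$ send the basis to $(u_1,1)$ and $(u_2,1)$. This map is $w$-equivariant, where $w$ swaps the basis, and it lifts to $\tilde T_0\rtimes\mathbb Z$. Let $\ell$ be a fundamental cycle of $L$.

The Wang sequence gives $H_2(\tilde S\rtimes\mathbb Z)=0$, so $\ell$ bounds a chain in $\tilde S\rtimes\mathbb Z$. Let $C$ be the image of this chain in $G_u$. The Wang boundary of $\ell$ in $\tilde T_0^{\rm ab}$ is $\pm\tilde h_u$. So, with a suitable orientation, $\omega[C]=D_u$.

Choose a chain $m$ of $L$ with $\partial m=\ell+w\ell$. Then
$$\hat C=C+wC-m$$
is a cycle of $G_u$ that lifts $(1+w)[C]$. Its Wang boundary dies in $M_2$, and so comes from $H_2(T_0)$. After subtracting a class from $H_3(T_u)$, the class $[\hat C]$ therefore comes from some $z\in H_3(S)$. This $z$ represents $\gamma_u(D_u)$.

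The class $\tau$ kills $H_3(T_u)=H_3(T_0)\oplus(u_1\wedge\Lambda^2T_0)$. So $\tau(z)=\tau(\hat C)$, and we may compute this value with mod 2 chains.

Let $P$ be the prism homotopy for $w$. Modulo 2, the cycle $\hat C$ is homologous in $G$ to $P\ell+m$. This is the mod 2 fundamental cycle of the mapping torus $B(L\rtimes_w\mathbb Z)$. It maps to $G$ through
$$L\rtimes\langle w\rangle=\mathbb Z\wr C_2.$$

The group $H^3(\mathbb Z\wr C_2,\mathbb F_2)$ has basis $s^3,sQ$. Here $s$ is the sign character, and $Q$ is the Steenrod–Evens square of the generator $t\in H^1(\mathbb Z,\mathbb F_2)$. The class $Q$ restricts to the top class on $L$, and to $t^2+ts=ts$ on the diagonal subgroup $\mathbb Z\times C_2$.

Thus $(s^3,sQ)$ takes the values $(0,1)$ on the mapping torus. It takes the same values on $[S^1]\times[\mathbb{RP}^2]\in H_3(\mathbb Z\times C_2,\mathbb F_2)$. So these two homology classes agree.

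The generators of $\mathbb Z\times C_2$ map to $z_u$ and $w$, and $w$ is conjugate to $\mathrm{diag}(-1,1)$. By (17), $\tau$ pulls back to $u\otimes ts^2$. Hence $\tau(\hat C)=u$. ∎

### 6.2. The tree

Let $F$ have a discrete valuation $\nu$, with ring $\mathcal O$, maximal ideal $\mathfrak m=(\varpi)$ and residue field $k$. By [Se, II.1.4],
$$S=S_0*_\Gamma S_1,\qquad S_0=SL_2\mathcal O,\quad S_1=\varpi_1S_0\varpi_1^{-1}.\tag{19}$$
The group $\Gamma$ consists of the matrices in $S_0$ with upper right entry in $\mathfrak m$. Reduction of the upper left entry gives a homomorphism $\Gamma\to k^\times$.

For a unit $u$, conjugation by $u_1$ preserves $S_0$, $S_1$ and this homomorphism. Conjugation by $\Pi_\varpi$ swaps $S_0$ and $S_1$ and inverts the homomorphism.

Residue maps on $H_3(SL_2)$ and the Mayer–Vietoris sequence of (19) have been studied, mainly with 2 inverted, in [H1], [HW] and [HMM]. We use them modulo 2.

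For the rest of this section, $F$ is a local field of odd residue characteristic.

**Lemma 6.2.** *Every class in $H^2(\Gamma,\mathbb F_2)$ vanishes on $H_2(\Gamma,\mathbb Z)$.*

*Proof.* Let $\Gamma_1=\ker(\Gamma\to k^\times)$. Since $H_2(k^\times)=0$, it suffices to prove that $H^1(\Gamma_1,\mathbb F_2)=H^2(\Gamma_1,\mathbb F_2)=0$.

Write $x(s)$ and $y(t)$ for the upper and lower elementary matrices. Each element of $\Gamma_1$ is uniquely of the form $y(t)h_rx(s)$ with $t\in\mathcal O$, $r\in1+\mathfrak m$ and $s\in\mathfrak m$. These three abelian groups are uniquely 2-divisible. So $H^1(\Gamma_1,\mathbb F_2)=0$, and the upper and lower triangular subgroups of $\Gamma_1$ are $\mathbb F_2$-acyclic.

A central extension of $\Gamma_1$ by $\{\pm1\}$ therefore splits uniquely over each triangular subgroup, and the splittings agree on the diagonal. Denote the lifts by the same letters. Define $f(s,t)=\pm1$ by
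$$x(s)y(t)=f(s,t)\,y(t/r)\,h_r\,x(s/r),\qquad r=1+st .$$
Conjugation by diagonal elements gives $f(\rho s,t/\rho)=f(s,t)$ for all $\rho\in1+\mathfrak m$. Expanding $x(s)x(s')y(t)$ then gives, with $r'=1+s't$,
$$f(s+s',t)=f(s',t)f(s,t/r')=f(s',t)f(s/r',t).$$
For $t\ne0$, this says that $1+st\mapsto f(s,t)$ is a homomorphism on the 2-divisible group $1+t\mathfrak m$. Hence $f=1$. The lifts $y(t)h_rx(s)$ are then closed under multiplication, and the extension splits. ∎

Fix a character $\chi:\bar V\to\mathbb F_2$ that is nontrivial on units, and put $e=\chi\circ\tau\in H^3(G,\mathbb F_2)$.

**Proposition 6.3.** *There is a homomorphism $\lambda:H_3(S)\to\mathbb F_2$ with the following properties.*

1. *It kills the image of $H_3(SL_2\mathcal O)$.*
2. *$\lambda(a\cdot z-z)=\nu(a)\,e(z)$ for all $a\in V$ and $z\in H_3(S)$.*
3. *If $a$ is a fourth power, then $\lambda\Theta_a=0$ on $M_3$.*
4. *If $b,c$ are units and $C_0$ is any representative of $\gamma_b(D_c)$, then $\lambda(\Theta_aC_0)=\nu(a)\chi(b)\chi(c)$.*

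*Proof.* By naturality of $\tau$, the class $e|_{S_0}$ is inflated from $SL_2k$. The image of $\Gamma$ in $SL_2k$ contains the diagonal torus with odd index, so $e|_\Gamma=0$ by (17). The Mayer–Vietoris sequence gives a class $\lambda\in H^3(S,\mathbb F_2)$ with
$$\lambda|_{S_0}=0,\qquad\lambda|_{S_1}=e|_{S_1}.$$
This gives (1).

By Lemma 6.2, the values of a class in $H^3(S,\mathbb F_2)$ on $H_3(S,\mathbb Z)$ depend only on its restrictions to $S_0$ and $S_1$. The class $e$ is invariant under conjugation by $G$. So on integral homology, $\lambda$ is invariant under units, and $\lambda+\Pi_\varpi^*\lambda=e$. This gives (2).

By (15), $\Theta_{s^4}C=\pm2\,h_s\wedge\partial C$. This gives (3).

For (4), note that $D_c$ is fixed by $b_1$, by (16). By (2), $\lambda\Theta_a$ kills $(b_1-1)M_3$. For $C\in M_3$, formulas (14) and (15) give
$$\lambda\Theta_a(1+w)C=\lambda(1-\Pi_a)\Theta_aC=\nu(a)\,e(a_1\wedge\partial C)=0 .$$
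So $\lambda\Theta_a\gamma_b(D_c)$ is well defined. By (16), it is a homomorphism in $c\in\mathcal O^\times$.

If $b$ is a square, it vanishes because $\gamma_b=0$. If $b$ is not a square, it suffices to treat $c=b$. Then $\{b,b\}=0$ by §2.2, and Lemma 6.1 together with (2) gives the value $\nu(a)\chi(b)=\nu(a)$. ∎

## 7. An upper bound for the image of $d$

In this section $F$ is a local or global field.

**Lemma 7.1.** *The map $H_2(V,H_2S)\to H_2(V,K_2)$ is injective.*

*Proof.* If $I^3=0$, this follows from (2). Otherwise $F$ is a number field with real places. For a real place $v$, let $\mathbb Z_{s_v}$ denote $\mathbb Z$ with $V$ acting through the sign character $s_v$. The signatures map the sequence $0\to I^3\to H_2S\to K_2\to0$ to
$$0\to\bigoplus_{v\text{ real}}\mathbb Z_{s_v}\xrightarrow{\ 2\ }\bigoplus_{v\text{ real}}\mathbb Z_{s_v}\to\bigoplus_{v\text{ real}}\mathbb F_2\to0,\tag{20}$$
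and they give an isomorphism on the left-hand terms.

The map $K_2\to\bigoplus\mathbb F_2$ is split by the symbols $\{-1,a_v\}$, where $a_v$ is negative only at $v$. The group $H_2(V,\mathbb Z_{s_v})$ is killed by 2, because the central element $-1$ acts as $-1$. So the connecting map $H_3(V,K_2)\to H_2(V,I^3)$ is onto, and the lemma follows. ∎

We regard $H_2(V,H_2S)$ as a subgroup of $H_2(V,K_2)$. Then $\ker d=\operatorname{im}\Phi_4$ by (5). Using the exact sequence
$$0\to\Lambda^2V\otimes K_2\to H_2(V,K_2)\to\mathrm{Tor}(V,K_2)\to0,$$
put $Z=H_2(V,H_2S)\cap(\Lambda^2V\otimes K_2)$.

**Lemma 7.2.** *We have $d(Z)=\operatorname{im}d$. Moreover, $\ker d$ contains $2(\Lambda^2V\otimes K_2)$ and all elements*
$$(a\wedge b)\otimes\{c,t\}+(b\wedge c)\otimes\{a,t\}+(c\wedge a)\otimes\{b,t\}.\tag{21}$$

*Proof.* By (4), the element (21) is $\Phi_4(a_1\wedge b_1\wedge c_1\wedge h_t)$, and
$$\Phi_4(a_1\wedge b_1\wedge h_c\wedge h_t)=2(a\wedge b)\otimes\{c,t\}.$$

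It remains to show that $\operatorname{im}\Phi_4$ maps onto $\mathrm{Tor}(V,K_2)$. Let $\mu=\langle\zeta\rangle$ be the torsion subgroup of $V$, and let $m$ be its order. Then $\mathrm{Tor}(V,K_2)=H_2(\mu,K_2)$ is the $m$-torsion of $K_2$, which is $\{\zeta,V\}$.

Map $\mu\times\mathbb Z$ to $T$ by sending the generators to $\zeta_1$ and $a_2$. The central extension defined by $\kappa$ splits over both factors of $T$. So $\kappa$ pulls back to $\pm\{\zeta,a\}\,x\cup y$, where $x\in H^1(\mu,\mathbb Z/m)$ and $y\in H^1(\mathbb Z,\mathbb Z)$ are the standard generators.

Cap product with $x$ takes a generator of $H_3(\mu)$ to a generator of $H_2(\mu,\mathbb Z/m)$, by Poincaré duality for a lens space. So $\Phi_4$ takes a generator of $H_3(\mu)\otimes H_1(\mathbb Z)$ to a generator of the subgroup spanned by $\{\zeta,a\}$. ∎

Assume now that $\operatorname{char}F\ne2$. For $x\in Z$, put
$$x_v=(1\otimes\mathrm{inv}_v)(x)\in\Lambda^2\bar V.$$
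At an odd place, let $\nu_v$ be the valuation modulo 2, and choose $\chi_v$ as in §6.2. These form a basis of the dual of $\bar V_v$. Define
$$\rho:Z\to\bigoplus_{v\text{ odd}}\mathbb F_2,\qquad\rho_v(x)=(\nu_v\wedge\chi_v)(x_v).$$
For a local field we use its single place, so the target is zero if that place is not odd.

**Proposition 7.3.** *If $x\in Z$ and $\rho(x)=0$, then $d(x)=0$.*

*Proof.* By Lemma 7.2, it suffices to show that $f(x)=0$ for every linear form $f$ on $\Lambda^2\bar V\otimes k_2$ that kills the elements (21).

Suppose first that $F$ is global. By §2.5 we can write $f=\sum_vf_v\otimes\mathrm{inv}_v$, where the $f_v$ are linear forms on $\Lambda^2\bar V$. Choose a finite subspace $W\subset\bar V$ such that all $x_v$ lie in $\Lambda^2W$, and such that $W\to\bar V_v$ is onto whenever $x_v\ne0$.

Put $X=W^*$, and let $X_v\subset X$ consist of the forms that factor through $\bar V_v$. Regard $f_v$ as an element of $\Lambda^2X$, and write $\iota$ for contraction.

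For $\theta\in\Lambda^3W$, the hypothesis on $f$ says that $\sum_v(\iota_{f_v}\theta,t)_v=0$ for all $t\in V$. By (G2), there is a linear map $g:\Lambda^3W\to W$ with $g(\theta)=\iota_{f_v}\theta$ in $\bar V_v$ for all $v$. Its transpose satisfies
$$g^*(\chi)=f_v\wedge\chi\qquad(\chi\in X_v).$$
By (G1), $\chi\wedge g^*(\chi)=0$ for every $\chi\in X$.

In a basis $(y_i)$ of $X$ we can therefore write
$$g^*(y_i)=\sum_{j<k,\ j,k\ne i}c_{i;jk}\ y_i\wedge y_j\wedge y_k.$$
Polarization gives $y_i\wedge g^*(y_l)=y_l\wedge g^*(y_i)$, so $c_{i;jk}$ is independent of $i$. Hence $g^*(\chi)=f_0\wedge\chi$ for some fixed $f_0\in\Lambda^2X$.

By reciprocity, $\sum_vx_v=0$. So replacing every $f_v$ by $f_v+f_0$ does not change $f(x)=\sum_vf_v(x_v)$. After this replacement, $f_v\wedge\chi=0$ for all $\chi\in X_v$. Thus $f_v$ is divisible by the exterior product of a basis of $X_v$.

Consider a place $v$ with $x_v\neq0$. Then $\dim X_v=\dim\bar V_v$, and there are three cases.

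* If $v$ is dyadic, then $\dim X_v\ge3$, so $f_v=0$.
* If $v$ is odd, then $f_v$ is a multiple of $\nu_v\wedge\chi_v$, so $f_v(x_v)=0$ by hypothesis.
* If $v$ is real, then $f_v$ is divisible by $s_v$. The class $x_v\in H_2(V,\mathbb F_2)$ lifts to $H_2(V,\mathbb Z)$, and by (20) it also lifts to $H_2(V,\mathbb Z_{s_v})$. The two corresponding mod 2 Bocksteins differ by cap product with $s_v$. Hence $\iota_{s_v}x_v=0$ and $f_v(x_v)=0$.

So $f(x)=0$.

If $F$ is local, take $W=\bar V$. Nondegeneracy of the Hilbert pairing gives $f_v\wedge\chi=0$ for all $\chi$ directly, and one of the first two cases applies. ∎

## 8. Proof of Theorem A

By Theorem B, (3) and Lemma 7.2, we have $N(F)=d(Z)$.

We also have $\ker\alpha=N(F)$. Indeed, $H_3(SL_3F)=K_3(F)/\{-1\}K_2$ by [HT] and [Su2, Corollary 5.2].

* For a global field, $K_3^M(F)=\{-1\}K_2$ by [BT]. So $H_3(SL_3F)=K_3^{\rm ind}(F)$.
* For a local field, $K_3^M(F)$ is uniquely divisible [W, VI.7.1]. The composite $K_3^M(F)\to H_3(SL_3F)\to2K_3^M(F)$ is multiplication by $\pm2$ [HT, §5]. So the images of $K_3^M(F)$ and $\mathcal H(F)$ meet in zero.

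Let $\operatorname{char}F\ne2$, let $a\in V$, and let $u$ satisfy $\{u,u\}=0$. By Lemma 6.1, $\Theta_a\gamma_u(D_u)$ is represented by $(a-1)z$, which vanishes in $\mathcal H(F)$. So Proposition 5.1 gives
$$((-a)\wedge u)\otimes\{a,u\}\in Z\cap\ker d.\tag{22}$$
At an odd place, the tame symbol of $\{u,-1\}$ shows that $u$ has even valuation. So the value of $\rho_v$ on (22) is $\nu_v(a)\chi_v(u)=(a,u)_v$.

### Part (2)

In characteristic 2 we have $K_2=2K_2$, so $d(Z)=0$ by Lemma 7.2. For a dyadic local field of characteristic 0, Proposition 7.3 gives $d(Z)=0$.

For a local field of odd residue characteristic, take $a$ to be a uniformizer and $u$ a nonsquare unit in (22). This gives an element of $\ker d$ with $\rho=1$. Proposition 7.3 again gives $d(Z)=0$.

### Part (1)

Let $E=\bigoplus_{v\text{ odd}}\mathbb F_2$, with basis $(\epsilon_v)$. Let $R\subset E$ be spanned by the vectors $((a,u)_v)_v$ with $a\in V$ and $u\in\Delta$. Thus $C(F)=E/R$.

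**The map $\lambda$.** For each odd $v$, Proposition 6.3 applied to $F_v$ gives $\lambda_v:H_3(S)\to\mathbb F_2$. A cycle involves only finitely many matrices, so by 6.3(1) almost all $\lambda_v$ vanish on it. We obtain a map $H_3(S)\to E$.

By 6.3(2) and (18), this map sends $a\cdot z-z$ to $((a,\tau(z))_v)_v\in R$. So it induces
$$\lambda:\mathcal H(F)\to C(F).$$

**Claim.** *For each odd place $v$, there is $x\in Z$ with $\rho(x)=\epsilon_v$ and $\lambda(dx)=\epsilon_v+R$.*

Choose another odd place $v'$ whose residue field has at least five elements. By weak approximation, choose $b\in F$ such that $b$ and $c=1-b$ are units at $v$ and $v'$, and
$$\chi_v(b)=\chi_v(c)=1,\qquad\chi_{v'}(b)=1,\quad\chi_{v'}(c)=0.$$
Suitable residues exist. For a nonsquare $\varepsilon$ in the relevant residue field, use a point with $st\ne0$ on the conic $\varepsilon s^2+\varepsilon t^2=1$, respectively $\varepsilon s^2+t^2=1$.

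Let $\Sigma$ be a finite set of places containing $v$, $v'$, all places that are not odd, and all places where $b$ or $c$ is not a unit. Apply Dirichlet's theorem to the finite quotient of the idèle class group by
$$\prod_{\mathfrak p\in\Sigma}F_{\mathfrak p}^{\times4}\times\prod_{\mathfrak p\notin\Sigma}\mathcal O_{\mathfrak p}^\times.$$
It gives $a\in V$ and a place $\mathfrak q\notin\Sigma$ such that:

* $a$ has odd valuation at $v$, $v'$ and $\mathfrak q$;
* $a$ is a fourth power at the other places of $\Sigma$;
* $a$ is a unit everywhere else.

Reciprocity for $(a,b)$ gives $\chi_{\mathfrak q}(b)=\chi_v(b)+\chi_{v'}(b)=0$.

Put $x=((-a)\wedge b)\otimes\{a,c\}$. By (16) and Proposition 5.1, $x\in Z$ and $dx=\pm\Theta_aC_0$, where $C_0$ represents $\gamma_b(D_c)$.

At an odd place $\mathfrak p\in\Sigma\setminus\{v,v'\}$, we have $\rho_{\mathfrak p}(x)=0$, and $\lambda_{\mathfrak p}(\Theta_aC_0)=0$ by 6.3(3). At every other odd place, $b$ and $c$ are units, so 6.3(4) gives
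$$\lambda_{\mathfrak p}(\Theta_aC_0)=\nu_{\mathfrak p}(a)\chi_{\mathfrak p}(b)\chi_{\mathfrak p}(c)=\rho_{\mathfrak p}(x).$$
This equals 1 exactly when $\mathfrak p=v$. The claim follows.

**Conclusion.** By the claim, $\rho:Z\to E$ is onto. By Proposition 7.3, $d$ induces a surjection $\delta:E\to N(F)$. By (22), $\delta(R)=0$. By the claim, $\lambda\delta$ is the projection $E\to E/R$. Hence $\lambda$ maps $N(F)$ isomorphically onto $C(F)$.

Since $\alpha$ is onto with kernel $N(F)$, the map $(\alpha,\lambda)$ is an isomorphism.

For $F=\mathbb Q$, we have $K_3^{\rm ind}(\mathbb Q)=\mathbb Z/24$, and $\Delta/\mathbb Q^{\times2}$ is generated by 2. So $R$ is spanned by the $\epsilon_p$ for which 2 is a nonsquare modulo $p$, that is, $p\equiv\pm3\pmod 8$. This gives the stated formula. ∎

## 9. Proof of Theorem C

**Proposition 9.1.** *Let $F$ be a field of any characteristic with a discrete valuation that is trivial on an infinite subfield $k_0$. Let $k$ be the residue field. Then there is a homomorphism*
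$$N(F)\to\Lambda^2(k^\times/k^{\times2})$$
*whose image contains $x\wedge(1-x)$ for every $x\in k_0\setminus\{0,1\}$.*

*Proof.* The Mayer–Vietoris boundary for (19) gives a map
$$H_3(S)\to H_2(\Gamma)\to\Lambda^2k^\times .$$
It is invariant under units. Conjugation by $\Pi_\varpi$ changes its sign, since it swaps $S_0$ and $S_1$, while inversion acts trivially on $\Lambda^2k^\times$. So its reduction modulo 2 factors through $\mathcal H(F)$.

Put $y=1-x$. Since $\sigma(x,y)=\sigma(y,x)=1$, the cycle $h_x\wedge h_y$ bounds a chain $C$ of $SL_2k_0$. The cycle
$$\Theta_\varpi C=\varpi_1\cdot C-C$$
is the difference of a chain of $S_1$ and a chain of $S_0$. So its image in $\Lambda^2k^\times$ is $\pm x\wedge y$.

By (15) and conjugation by $w$, its image in $H_3(G)$ is, up to sign,
$$\varpi_1\wedge h_x\wedge h_y=z_\varpi\wedge x_1\wedge h_y=\Psi(\varpi\otimes\{x,y\})=0 .$$
So its class lies in $N(F)$, by (3). ∎

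Theorem A proves Theorem C for global fields. Let $F$ be infinite, finitely generated and not global. Then $F$ is finite and separable over some $k_0(t)$, where $k_0$ is infinite and purely transcendental over the prime field (possibly $k_0=\mathbb Q$).

Choose a valuation of $F$ that is unramified over a place $t=t_0$ with $t_0\in k_0$. Its residue field $k$ is finite and separable over $k_0$. So the map
$$U:=k_0^\times/k_0^{\times2}\to k^\times/k^{\times2}$$
has finite kernel.

Suppose $N(F)$ were finite. By Proposition 9.1, there would be a finite subspace $W\subset U$ such that $x\wedge(1-x)=0$ in $\Lambda^2(U/W)$ for all $x\in k_0\setminus\{0,1\}$.

Choose two inequivalent discrete valuations $\nu_1,\nu_2$ of $k_0$ that vanish modulo 2 on $W$. By approximation, choose $x$ with $\nu_1(x)=1$ and $\nu_2(1-x)=1$. Then $\nu_1(1-x)=\nu_2(x)=0$, so
$$(\nu_1\wedge\nu_2)\big(x\wedge(1-x)\big)=1.$$
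This is a contradiction. Hence $N(F)$ is infinite, and so is $\ker\alpha\supseteq N(F)$. ∎

## References

[BT] H. Bass, J. Tate, *The Milnor ring of a global field*, Lecture Notes in Math. 342 (1973).

[EV] P. Elbaz-Vincent, *The indecomposable $K_3$ of rings and homology of $SL_2$*, J. Pure Appl. Algebra 132 (1998).

[H1] K. Hutchinson, *A refined Bloch group and the third homology of $SL_2$ of a field*, J. Pure Appl. Algebra 217 (2013).

[H2] K. Hutchinson, *The third homology of $SL_2(\mathbb Q)$*, J. Algebra 570 (2021).

[HMM] K. Hutchinson, B. Mirzaii, F. Y. Mokari, *The homology of $SL_2$ of discrete valuation rings*, Adv. Math. 402 (2022).

[HT] K. Hutchinson, L. Tao, *The third homology of the special linear group of a field*, J. Pure Appl. Algebra 213 (2009); arXiv:0808.0625.

[HT2] K. Hutchinson, L. Tao, *Homology stability for the special linear group of a field and Milnor–Witt K-theory*, Doc. Math., Extra Volume Suslin (2010).

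[HW] K. Hutchinson, M. Wendt, *On the third homology of $SL_2$ and weak homotopy invariance*, Trans. Amer. Math. Soc. 367 (2015).

[M1] B. Mirzaii, *Third homology of general linear groups*, J. Algebra 320 (2008).

[M2] B. Mirzaii, *Third homology of general linear groups over rings with many units*, J. Algebra 350 (2012); arXiv:1108.5454.

[M3] B. Mirzaii, *Third homology of $SL_2$ and the indecomposable $K_3$*, J. Homotopy Relat. Struct. 10 (2015); arXiv:1108.5900.

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[Sah] C.-H. Sah, *Homology of classical Lie groups made discrete III*, J. Pure Appl. Algebra 56 (1989).

[Sch] M. Schlichting, *Euler class groups and the homology of elementary and general linear groups*, Adv. Math. 320 (2017).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[So] C. Soulé, *K-théorie des anneaux d'entiers de corps de nombres et cohomologie étale*, Invent. Math. 55 (1979).

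[St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.

[Su1] A. Suslin, *Torsion in $K_2$ of fields*, K-Theory 1 (1987).

[Su2] A. Suslin, *$K_3$ of a field, and the Bloch group*, Trudy Mat. Inst. Steklov. 183 (1990).

[T] J. Tate, *Relations between $K_2$ and Galois cohomology*, Invent. Math. 36 (1976).

[W] C. Weibel, *The K-book*, Amer. Math. Soc., 2013.
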